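\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof} }%
{\hfill $\Box$ \end{trivlist}}
\newenvironment{dfn}{\begin{trivlist}\item[]{\bf Definition}\em }%
{\end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark} }%
{\end{trivlist}}
\newenvironment{exm}{\begin{trivlist}\item[]{\bf Example} }%
{\end{trivlist}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{A short proof of integrability for generalized twistor spaces of hyperk{\"a}hler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hyperk{\"a}hler manifold $M$ carries an $S^2\times S^2$-family of generalized complex structures. Glover and Sawon proved that the resulting generalized almost complex structure on $\X=M\times S^2\times S^2$ is integrable. We give a short proof of their theorem, in all dimensions. A product connection splits the obstruction to integrability into three terms, and each term vanishes on its own. The argument uses no pure spinors and no curvature, and it does not assume that the members of the family are integrable.
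\end{abstract}

\section{Introduction}

Twistor theory replaces a family of complex structures on a manifold by one complex structure on a larger space. For four-manifolds, Atiyah, Hitchin, and Singer~\cite{ahs78} showed that the integrability of this structure is a condition on the Weyl curvature. For a hyperk{\"a}hler manifold $M$ the larger space is $M\times S^2$, and integrability always holds (see Hitchin et al.~\cite{hklr87}).

Generalized complex structures, due to Hitchin~\cite{hitchin03} and Gualtieri~\cite{gualtieri11}, live on $TM\oplus T^*M$. A metric splits this bundle into two copies of $TM$, and when $M$ is hyperk{\"a}hler we may choose a complex structure from the twistor sphere on each copy. This leads to a generalized almost complex structure $\J$ on $\X=M\times S^2\times S^2$, first considered by Bredthauer~\cite{bredthauer07}. The main theorem of Glover and Sawon~\cite{gs13} states that $\J$ is integrable.

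In this paper we prove that theorem by differentiating an explicit set of generators for the $+i$-eigenbundle $L$ of $\J$. The generators are built from parallel tensors on $M$, and they are affine functions of the complex coordinates $\alpha$ and $\beta$ on the two spheres. Hence the product connection preserves $L$ in every direction except $\partial/\partial\alpha$ and $\partial/\partial\beta$. The Courant bracket only calls for derivatives along the vector parts of sections of $L$, and those two directions do not occur among them. The whole proof consists of two elementary identities (Lemmas~\ref{criterion} and~\ref{frame}) and the few lines following Theorem~\ref{main}.

Other proofs are known. Glover and Sawon obtain a closed pure spinor for $\J$ by constructing an auxiliary family over a $\CP$-bundle, descending it to $\CP\times\CP$, and removing the poles along the diagonal. They match the result with the description above by a calculation in Glover's thesis. Deschamps~\cite{deschamps12} expresses the Nijenhuis tensor of a more general twistor space in terms of curvature, and Ren, Tang, and Wu~\cite{rtw26} work with identities for Nijenhuis concomitants. We compare these approaches with ours, and give the sources of our ingredients, at the end of Section~4.

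Section~2 contains the definitions from generalized complex geometry and a criterion for integrability. Section~3 describes the twistor family of a hyperk{\"a}hler manifold. In Section~4 we define the $S^2\times S^2$-family, check that it is the family of~\cite{gs13}, and prove the theorem. No result of~\cite{gs13} is used.

\vspace*{3mm}
Conventions: Metrics and two-forms are viewed as maps $T\rightarrow T^*$ by interior product, so a K{\"a}hler form is $\omega_I=gI$. Tensors, brackets, and connections are extended complex linearly. Our parameters $(\alpha,\beta)$ are those of the pure spinor in~\cite{gs13}. The bi-Hermitian matrix given there yields the same family with $\alpha$ and $\beta$ interchanged. The interchange is a biholomorphism of $\CP\times\CP$, so it has no effect on the theorem.

\section{Generalized complex geometry}

Let $N$ be a smooth manifold and let $E=T\oplus T^*$. For sections $e_j=X_j+\xi_j$ of $E$, the inner product and the (Dorfman) bracket are
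$$\langle e_1,e_2\rangle=\frac{1}{2}\big(\xi_1(X_2)+\xi_2(X_1)\big),\qquad [e_1,e_2]=[X_1,X_2]+\mathcal{L}_{X_1}\xi_2-\iota_{X_2}d\xi_1.$$
We call $X_j$ the {\em vector part\/} of $e_j$. On sections of an isotropic subbundle this bracket coincides with the Courant bracket.

\begin{dfn}
A generalized almost complex structure is an orthogonal endomorphism $\J$ of $E$ with $\J^2=-1$. It is integrable if the local sections of its $+i$-eigenbundle $L\subset E\otimes\C$ are closed under the bracket.
\end{dfn}

The bundle $L$ is isotropic and has half the rank of $E\otimes\C$, so $L=L^{\perp}$. Integrability therefore means that
\begin{equation}
\label{obstruction}
\langle[e_1,e_2],e_3\rangle=0\qquad\mbox{for all local sections }e_1,e_2,e_3\mbox{ of }L.
\end{equation}
By continuity, it is enough to verify this on a dense open subset of $N$.

\begin{exm}
A complex structure $I$ defines $\J_I=(-I)\oplus I^*$. In holomorphic coordinates $z_j$, its bundle $L$ is spanned by the $\partial/\partial\bar{z}_j$ and the $dz_j$.
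\end{exm}

A connection $\nabla$ on $T$ induces one on $E\otimes\C$. We say that $\nabla_X$ {\em preserves\/} $L$ if it takes local sections of $L$ to local sections of $L$.

\begin{lem}
\label{criterion}
Let $\nabla$ be a torsion-free connection on $N$. If $\nabla_X$ preserves $L$ whenever $X$ is the vector part of a local section of $L$, then $\J$ is integrable.
\end{lem}

\begin{prf}
Since the torsion vanishes,
\begin{align*}
\xi_3([X_1,X_2]) &= \xi_3(\nabla_{X_1}X_2)-\xi_3(\nabla_{X_2}X_1), \\
(\mathcal{L}_{X_1}\xi_2)(X_3) &= (\nabla_{X_1}\xi_2)(X_3)+\xi_2(\nabla_{X_3}X_1), \\
-d\xi_1(X_2,X_3) &= -(\nabla_{X_2}\xi_1)(X_3)+(\nabla_{X_3}\xi_1)(X_2).
\end{align*}
Adding these and dividing by two gives
\begin{equation}
\label{three}
\langle[e_1,e_2],e_3\rangle=\langle\nabla_{X_1}e_2,e_3\rangle-\langle\nabla_{X_2}e_1,e_3\rangle+\langle\nabla_{X_3}e_1,e_2\rangle.
\end{equation}
If the $e_j$ are sections of $L$, then each term on the right is the inner product of two sections of $L$, and is zero. Thus (\ref{obstruction}) holds.
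\end{prf}

\section{Twistor families for hyperk{\"a}hler manifolds}

\begin{dfn}
A Riemannian manifold $(M,g)$ of dimension $4n$ is hyperk{\"a}hler if it is equipped with orthogonal complex structures $I$, $J$, and $K=IJ=-JI$ that are K{\"a}hler, i.e., parallel for the Levi-Civita connection.
\end{dfn}

The twistor family consists of the orthogonal complex structures
$$I_{\eta}=\frac{(1-|\eta|^2)I+2xJ+2yK}{1+|\eta|^2},\qquad\eta=x+iy\in\C,$$
together with $I_{\infty}=-I$. It depends smoothly on $\eta\in\CP$. We write $T^{0,1}_{\eta}$ for the $-i$-eigenbundle of $I_{\eta}$, and $T^{0,1}$ for that of $I=I_0$. The following description is classical.

\begin{lem}
\label{frame}
For $\eta\in\C$ we have $T^{0,1}_{\eta}=(1+\eta K)T^{0,1}$.
\end{lem}

\begin{prf}
The quaternion $q=1+xK-yJ$ has inverse $\bar{q}/(1+|\eta|^2)$, and $I\bar{q}=qI$. Hence
$$qIq^{-1}=\frac{q^2I}{1+|\eta|^2}=\frac{(1-|\eta|^2+2xK-2yJ)I}{1+|\eta|^2}=I_{\eta},$$
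so $T^{0,1}_{\eta}=qT^{0,1}$. On $T^{0,1}$ we have $J=KI=-iK$, and therefore $q=1+\eta K$ there.
\end{prf}

\section{Generalized twistor spaces}

From now on $(M,g)$ is hyperk{\"a}hler. It need not be compact or complete.

\subsection{Bi-Hermitian geometry}

Write $(1\pm g)X$ for $X\pm gX\in TM\oplus T^*M$. The subbundles $(1+g)TM$ and $(1-g)TM$ are orthogonal complements, and the inner product restricts on them to $g$ and $-g$. So any two orthogonal complex structures on $TM$ determine a generalized almost complex structure, as in Gualtieri's treatment~\cite{gualtieri10} of bi-Hermitian geometry.

\begin{dfn}
For $(\alpha,\beta)\in\CP\times\CP$, define $\J_{\alpha,\beta}$ by
$$\J_{\alpha,\beta}(1+g)X=-(1+g)I_{\alpha}X,\qquad\J_{\alpha,\beta}(1-g)X=-(1-g)I_{\beta}X.$$
\end{dfn}

The $+i$-eigenbundle of $\J_{\alpha,\beta}$ is then
\begin{equation}
\label{L}
L_{\alpha,\beta}=(1+g)T^{0,1}_{\alpha}\oplus(1-g)T^{0,1}_{\beta}.
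\end{equation}

\subsection{Identifying the families}

This subsection only confirms that $\J_{\alpha,\beta}$ is the family of Glover and Sawon. The proof of integrability does not depend on it.

With $\omega_{\eta}=gI_{\eta}$, we have $\omega_{\eta}^{-1}=-I_{\eta}g^{-1}$ and $I_{\eta}^*=-gI_{\eta}g^{-1}$. The definition then reads
$$\J_{\alpha,\beta}=\frac{1}{2}\left(\begin{array}{cc} -(I_{\beta}+I_{\alpha}) & -(\omega_{\beta}^{-1}-\omega_{\alpha}^{-1}) \\ \omega_{\beta}-\omega_{\alpha} & I_{\beta}^*+I_{\alpha}^* \end{array}\right)$$
on $TM\oplus T^*M$, which is their bi-Hermitian matrix for $(I_+,I_-)=(I_{\beta},I_{\alpha})$.

They also define the family by a pure spinor. Here $X+\xi$ acts on forms by $\iota_X+\xi\wedge$, and a {\em pure spinor\/} for a generalized almost complex structure is a form whose annihilator is $L$. The annihilator of a non-zero form is isotropic, so any nowhere vanishing form killed by $L$ is a pure spinor. Put $\sigma=\omega_J+i\omega_K$ and, for distinct $\alpha,\beta\in\C$,
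$$B=\frac{\sigma-(\alpha+\beta)\omega_I-\alpha\beta\bar{\sigma}}{i(\alpha-\beta)},\qquad\Phi_{\alpha,\beta}=i^n(\alpha-\beta)^n\exp B.$$

\begin{prp}
\label{same}
The form $\Phi_{\alpha,\beta}$ is a polynomial of bidegree $(n,n)$ in $(\alpha,\beta)$. After homogenizing, it is a pure spinor for $\J_{\alpha,\beta}$ for every $(\alpha,\beta)\in\CP\times\CP$.
\end{prp}

\begin{prf}
We have $i(\alpha-\beta)B=gS$, where $S=(J+iK)-(\alpha+\beta)I-\alpha\beta(J-iK)$. For $X\in T^{0,1}$, the relations $IX=-iX$ and $JX=-iKX$ give
$$SX=i(\alpha+\beta)X+2i\alpha\beta KX,\qquad SKX=-2iX-i(\alpha+\beta)KX.$$
Thus $S(1+\alpha K)X=-i(\alpha-\beta)(1+\alpha K)X$. By Lemma~\ref{frame}, $B=-g$ on $T^{0,1}_{\alpha}$. Since $B$ is antisymmetric in $\alpha$ and $\beta$, also $B=g$ on $T^{0,1}_{\beta}$. As $\exp B$ is killed by every element $Y-\iota_YB$, it is killed by $L_{\alpha,\beta}$.

Next, split a tangent space of $M$ into $n$ orthogonal quaternionic lines. On each line, $\omega_I^2=\omega_J^2=\omega_K^2=2v$ for a volume form $v$, and the mixed products vanish, so $B^2=-2v$. Hence $\Phi_{\alpha,\beta}$ is the product, over the $n$ lines, of the forms
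$$i(\alpha-\beta)(1-v)+\sigma-(\alpha+\beta)\omega_I-\alpha\beta\bar{\sigma}.$$
The coefficients of $1$, $\alpha$, $\beta$, and $\alpha\beta$ are linearly independent, so no factor vanishes on $\CP\times\CP$ after homogenizing. Neither does the product, because the factors live on independent summands. By continuity, it is killed by $L_{\alpha,\beta}$ for all $(\alpha,\beta)$.
\end{prf}

\subsection{Construction}

\begin{thm}[Glover and Sawon]
\label{main}
For every hyperk{\"a}hler manifold $(M,g)$, the generalized almost complex structure
$$\J=\J_{\alpha,\beta}\times\J_{I_{\CP}}\times\J_{I_{\CP}}$$
on $\X=M\times\CP\times\CP$ is integrable. Here $I_{\CP}$ is the standard complex structure of $\CP$.
\end{thm}

\begin{prf}
It suffices to work on the dense open set $M\times\C^2$. Let $\nabla$ be the product of the Levi-Civita connection of $M$ and the flat connection of $\C^2$; it is torsion-free. By (\ref{L}) and Lemma~\ref{frame}, the $+i$-eigenbundle $L$ of $\J$ is generated by the sections
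$$(1+g)(1+\alpha K)X,\qquad(1-g)(1+\beta K)X,\qquad\frac{\partial}{\partial\bar{\alpha}},\qquad\frac{\partial}{\partial\bar{\beta}},\qquad d\alpha,\qquad d\beta,$$
where $X$ runs over the local sections of $T^{0,1}$ on $M$.

Let $Y$ be a complex vector field on $M$. Since $g$ and $K$ are parallel, $\nabla_Y$ acts on the first two generators by replacing $X$ with $\nabla_YX$, which lies in $T^{0,1}$ because $I$ is parallel. It kills the other four. Moreover, $\nabla_{\partial/\partial\bar{\alpha}}$ and $\nabla_{\partial/\partial\bar{\beta}}$ kill all six, since $\bar{\alpha}$ and $\bar{\beta}$ do not appear in their coefficients. By the Leibniz rule, all of these operators preserve $L$.

The vector part of every generator lies in the span of $TM\otimes\C$, $\partial/\partial\bar{\alpha}$, and $\partial/\partial\bar{\beta}$. So Lemma~\ref{criterion} applies, and $\J$ is integrable.
\end{prf}

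\begin{rmk}
The points $\alpha=\beta$, where the type of $\J$ jumps, needed no separate treatment. Nor did we use the integrability of the individual structures $\J_{\alpha,\beta}$. That also follows from Lemma~\ref{criterion}, applied on $M$, because $L_{\alpha,\beta}$ is parallel.

Glover and Sawon consider a second structure $\J^{\prime}$, obtained by reversing the signs of $I_{\beta}$ and of the complex structure on the $\beta$-sphere. It is the pull back of $\J$ by the antipodal map of that sphere, so it is integrable too.
\end{rmk}

\begin{rmk}
We finish with the relation to earlier work. Formula~(\ref{three}) is well known: it says that a torsion-free connection also has no torsion in the generalized sense of Gualtieri~\cite{gualtieri07}. Cort{\'e}s and David~\cite{cd19} show that a generalized almost complex structure is integrable exactly when some torsion-free generalized connection preserves it, and Lemma~\ref{criterion} is a variant of the easy half of their result. Our $\nabla$ does not preserve $\J$, since $\nabla_{\partial/\partial\alpha}$ does not preserve $L$. What we exploit is that only the vector parts of $L$ matter.

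The closest earlier proof is that of Deschamps~\cite{deschamps12}, which also uses the Levi-Civita connection; see also Davidov and Mushkarov~\cite{dm06} and Davidov~\cite{davidov17}. These authors treat twistor bundles that need not be products. Deschamps computes the horizontal, vertical, and mixed components of the Nijenhuis tensor separately, and then analyses six curvature expressions. In the hyperk{\"a}hler case, putting a torsion-free connection on the total space replaces all of this by~(\ref{three}).

Holomorphic dependence on $(\alpha,\beta)$ is the reason for integrability in~\cite{gs13}, as it is here, and Baraglia~\cite{baraglia12} studies holomorphic families of generalized complex structures in general. Fino and Grantcharov~\cite{fg24} treat the $S^2$-families of generalized hypercomplex manifolds by computing brackets, and they record frames like those of Lemma~\ref{frame}. Ren, Tang, and Wu~\cite{rtw26} treat $S^2\times S^2$-families generated by three anticommuting generalized complex structures. In each of these approaches the integrability of the members of the family is assumed or proved first. In the proof above, one application of Lemma~\ref{criterion} deals with the fibres and the parameters together.
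\end{rmk}

\begin{thebibliography}{99}

\bibitem{ahs78} M.~Atiyah, N.~Hitchin, and I.~Singer, {\em Self-duality in four-dimensional Riemannian geometry\/}, Proc. Roy. Soc. London Ser. A {\bf 362} (1978), 425--461.

\bibitem{baraglia12} D.~Baraglia, {\em Variation of Hodge structure for generalized complex manifolds\/}, arXiv:1205.0240.

\bibitem{bredthauer07} A.~Bredthauer, {\em Generalized hyperk{\"a}hler geometry and supersymmetry\/}, arXiv:hep-th/0608114.

\bibitem{cd19} V.~Cort{\'e}s and L.~David, {\em Generalized connections, spinors, and integrability of generalized structures on Courant algebroids\/}, arXiv:1905.01977.

\bibitem{davidov17} J.~Davidov, {\em Generalized metrics and generalized twistor spaces\/}, arXiv:1701.04032.

\bibitem{dm06} J.~Davidov and O.~Mushkarov, {\em Twistor spaces of generalized complex structures\/}, arXiv:math/0501396.

\bibitem{deschamps12} G.~Deschamps, {\em Espace de twisteurs des structures complexes g{\'e}n{\'e}ralis{\'e}es\/}, arXiv:1209.5870.

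\bibitem{fg24} A.~Fino and G.~Grantcharov, {\em On the type of generalized hypercomplex structures\/}, arXiv:2410.20422.

\bibitem{gs13} R.~Glover and J.~Sawon, {\em Generalized twistor spaces for hyperk{\"a}hler manifolds\/}, arXiv:1309.4759.

\bibitem{gualtieri07} M.~Gualtieri, {\em Branes on Poisson varieties\/}, in The many facets of geometry, Oxford Univ. Press, 2010.

\bibitem{gualtieri10} M.~Gualtieri, {\em Generalized K{\"a}hler geometry\/}, arXiv:1007.3485.

\bibitem{gualtieri11} M.~Gualtieri, {\em Generalized complex geometry\/}, Ann. of Math. {\bf 174} (2011), 75--123.

\bibitem{hitchin03} N.~Hitchin, {\em Generalized Calabi-Yau manifolds\/}, Q. J. Math. {\bf 54} (2003), 281--308.

\bibitem{hklr87} N.~Hitchin, A.~Karlhede, U.~Lindstr{\"o}m, and M.~Ro{\v c}ek, {\em Hyperk{\"a}hler metrics and supersymmetry\/}, Comm. Math. Phys. {\bf 108} (1987), 535--589.

\bibitem{rtw26} G.~Ren, K.~Tang, and Q.~Wu, {\em Rank-$3$ generalized Clifford manifold and its twistor space\/}, arXiv:2603.09543.

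\end{thebibliography}

\end{document}
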